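\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\OO{\Omega^0}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\DD{\mathbb{D}}
\def\Herm{\mathcal{H}}
\def\Ban{\mathcal{B}}
\def\Nn{\mathcal{N}}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\End{\operatorname{End}}

\begin{document}

\title{LEVEL REPULSION AND SPECTRAL STRUCTURES OF CELLULAR BILLIARDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cellular billiard is glued from copies of a planar cell along flat sides. Gutkin split its spectrum into subspectra and argued semiclassically that each follows one of the three Gaussian ensembles. We prove a short-range form of this prediction when an arbitrarily short arc of the cell is deformed at random. Near coinciding energies, every correlation function is a continuous function times the Vandermonde factors of the subspectra, with exponents $1$, $2$ or $4$. These exponents cannot be increased, and almost surely there are no accidental degeneracies. We also answer Gutkin's question whether a cellular billiard can have only GUE or GSE components. It cannot. However, for every cell with at least three flat sides there are gluings without symmetry in which a single GUE component, or a single GSE component, carries a fraction of the spectrum arbitrarily close to one.
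\end{abstract}

\maketitle

\section{Introduction}

The energy levels of a classically chaotic system are expected to repel each other as the eigenvalues of a large random matrix do \cite{bgs}. The density of small spacings $s$ should vanish as $s^\beta$, with $\beta=1,2,4$ for the Gaussian Orthogonal, Unitary and Symplectic Ensembles (GOE, GUE, GSE). If the system has a discrete symmetry, the ensemble depends on the irreducible representation under consideration \cite{kr,jms1}. A billiard with threefold rotational symmetry thus has two thirds of its levels in a GUE series \cite{lss}, and a graph with quaternion symmetry has half of them in a GSE series \cite{jms2}. Another route to GSE statistics without spin uses uni-directional dynamics \cite{ag}.

Gutkin \cite{gutkin} found the same phenomenon without symmetry. He considered \emph{cellular billiards} $\Omega$, flat surfaces assembled from $N$ copies of a planar \emph{cell} $\OO$ by joining mirror images along straight sides. Such a surface need not embed in the plane. The gluing defines a finite matrix group $G$, and the spectrum splits into subspectra labelled by irreducible representations $\alpha$ of $G$. From a periodic orbit expansion of the form factor at small times, Gutkin concluded that these have GOE, GUE or GSE statistics when $\alpha$ is real, complex or pseudo-real. The splitting and a lower bound on the degeneracies are exact. The statistics rest on semiclassical assumptions, and the expansion does not reach small spacings. The paper ends by asking which spectral structures occur, and in particular whether the spectrum can consist of GUE or GSE components only.

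The usual explanation of the exponent $\beta$ is that a level crossing has codimension $\beta+1$ \cite{vnw,bw}. This presupposes Arnold's transversality hypothesis \cite{arnold}, which can fail \cite{cdv}. For scalar Laplacians on closed manifolds, Greilhuber and Kepplinger \cite{gk} showed that it fails only on a set of metrics of infinite codimension. In the presence of a finite group, even the generic absence of accidental degeneracies was long known only under a restriction on the representations \cite{zel}. Morozov and Shelukhin \cite{ms} recently proved it on closed manifolds, for generic metrics or potentials. For deformations of a boundary there are partial results, see \cite{mp} and the references there. None of these works estimates the probability of a small spacing. Estimates of that kind exist for Wigner matrices \cite{esy} and, in a weaker form, for continuum random Schr\"odinger operators at low energy \cite{de}. Random matrix behaviour of perturbed chaotic systems has been proved on scales much larger than the mean spacing \cite{moy}.

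This paper has two goals. The first is to prove level repulsion in cellular billiards. We deform one arc of $\partial\OO$ at random, by an amount which may be arbitrarily small. For every gluing, and with either Dirichlet or Neumann conditions, we show that the correlation functions have the form
\begin{equation}\label{main}
R_{\alpha_1\dots\alpha_n}(x_1,\dots,x_n)=C_{\alpha_1\dots\alpha_n}(x_1,\dots,x_n)\prod_{i<j,\ \alpha_i=\alpha_j}|x_i-x_j|^{\beta_{\alpha_i}}
\end{equation}
when the energies $x_i$ are close to each other. Here $C$ is continuous, and $\beta_\alpha=1,2,4$ according to the type of $\alpha$. We also show that no larger exponent is valid in general. It follows from (\ref{main}) that the degeneracies found in \cite{gutkin} are almost surely the only ones. No transversality is assumed. Instead we prove that wherever the first variation of a multiple level degenerates, the second variation has infinite rank. The use of oscillating deformations to rule out finite rank goes back to Henry \cite{henry}, and strong unique continuation plays a role similar to the one it has in \cite{ms}.

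The second goal is to answer Gutkin's question. A non-degenerate GOE component is always present. But it can be made negligible: one GUE series of doublets, or one GSE series of quadruplets, can carry all but an arbitrarily small fraction of the spectrum.

Sec.~2 introduces the subspectra and the random cell. Sec.~3 treats the second variation, and Sec.~4 derives (\ref{main}) and its sharpness. Sec.~5 deals with the possible spectral structures. Sec.~6 summarises the results and their limits.

\section{Spectral decomposition}

\subsection{Subspectra}
Let $\OO\subset\R^2$ be a bounded connected Lipschitz domain whose boundary contains disjoint open segments $\Gamma_1,\dots,\Gamma_l$. On the rest of the boundary we impose either the Neumann or the Dirichlet condition. As in \cite{gutkin}, a gluing is described by symmetric $N\times N$ matrices $\sigma_1,\dots,\sigma_l$. We put $(\sigma_k)_{ij}=1$ if the cells $i\neq j$ are joined along $\Gamma_k$. If the side $\Gamma_k$ of cell $i$ is free, we put $(\sigma_k)_{ii}=1$ for the Neumann and $-1$ for the Dirichlet condition. All other entries vanish. The $\sigma_k$ are involutions and generate a finite group $G$. We assume that $\Omega$ is connected.

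For a real orthogonal representation $W$ of $G$, let $H_W$ be the operator of the form $\int_{\OO}|\nabla u|^2$ on the functions $u\in H^1(\OO;W)$ with
\begin{equation}\label{bc}
\sigma_ku=u\quad\text{on }\Gamma_k,\qquad k=1,\dots,l .
\end{equation}
In the Dirichlet case we also require $u=0$ on the rest of the boundary. Such operators are familiar from isospectrality \cite{pb}. Restricting a function on $\Omega$ to the cells identifies $-\Delta_\Omega$ with $H_{\R^N}$. Decompose $\R^N$ into inequivalent real irreducible representations $W_\alpha$ with multiplicities $\nu_\alpha$, and write $H_\alpha=H_{W_\alpha}$. Then
\[
-\Delta_\Omega\cong\bigoplus_\alpha H_\alpha^{\oplus\nu_\alpha}.
\]
The commutant $\DD_\alpha=\End_G(W_\alpha)$ is $\R$, $\mathbb C$ or $\mathbb H$, of dimension $\beta_\alpha=1$, $2$ or $4$. These are the real, complex and pseudo-real cases of \cite{gutkin}, and we call the component $\alpha$ of GOE, GUE or GSE type accordingly.

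The eigenspaces of $H_\alpha$ are vector spaces over $\DD_\alpha$. The \emph{levels} $\lambda^\alpha_1\le\lambda^\alpha_2\le\dots$ are the eigenvalues listed with their multiplicities over $\DD_\alpha$. Each level contributes $\nu_\alpha\beta_\alpha$ eigenvalues of $-\Delta_\Omega$, which is the degeneracy given in \cite{gutkin}. By Weyl's law, the component $\alpha$ carries the asymptotic \emph{share}
\[
w_\alpha=\nu_\alpha\dim W_\alpha/N
\]
of all eigenvalues.

From here until the end of Sec.~4.1, $G$ may be any finite group generated by elements $\sigma_k$ with $\sigma_k^2=1$, and the $W_\alpha$ any inequivalent real irreducible representations of it. We put $W=\bigoplus_\alpha W_\alpha$ and $\DD=\End_G(W)=\bigoplus_\alpha\DD_\alpha$.

\subsection{Random cell}\label{ensemble}
Let $\Sigma$ be a compact piece of a smooth open arc of $\partial\OO$ which avoids the $\Gamma_k$. Write it as a graph $y=f(x)$, $0\le x\le1$. Let $\Ban$ be the closure of $C_c^\infty(0,1)$ in $C^1[0,1]$. Replacing $f$ by $f+h$, with $h\in\Ban$ small, gives a deformed cell.

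Choose functions $e_n\in C_c^\infty(0,1)$ whose span is dense in $\Ban$, such that $\sum_n\|e_n\|_{C^k}$ is finite for every $k$ and small for $k=1$. Any dense sequence will do after rescaling. The \emph{random cell} is given by
\[
h=\sum_n\omega_ne_n .
\]
The $\omega_n$ are independent, with a common density which is smooth on $\R$, positive on $(-1,1)$ and zero elsewhere. The parameter $\omega$ ranges over the compact space $\Theta=[-1,1]^{\mathbb N}$. The deformation can be as small as we like in any $C^k$ norm, so a strictly dispersing arc can be kept dispersing. All $N$ cells are deformed in the same way.

The correlation functions are the measures defined by
\[
\int\Phi\,dR_{\alpha_1\dots\alpha_n}=\mathbb E\sum\Phi\bigl(\lambda^{\alpha_1}_{j_1},\dots,\lambda^{\alpha_n}_{j_n}\bigr),
\]
where the sum runs over those $j_1,\dots,j_n$ for which the pairs $(\alpha_i,j_i)$ are distinct.

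\subsection{Effective Hamiltonian}
Let $\lambda>0$ be an eigenvalue of $H_W$ for a smooth deformation $h_0$. Let $\{u_i\}$ be a real orthonormal basis of the eigenspace $E$. The map $(x,y)\mapsto(x,y+h(x)\theta(y-f(x)))$, where the cut-off $\theta$ equals one near zero, transports all the problems to one domain. The transported form and scalar product depend analytically on $h\in\Ban$. So does the spectral projection for the eigenvalues near $\lambda$, when $h$ is near $h_0$ \cite{kato}.

Apply this projection to the $u_i$ and orthonormalise with the inverse square root of the Gram matrix. We obtain a frame $u_i(h)$ and a symmetric matrix $M(h)$ with
\begin{equation}\label{frame}
-\Delta u_i(h)=\sum_jM_{ij}(h)\,u_j(h),\qquad M(h_0)=\lambda\cdot1 .
\end{equation}
Every step commutes with $\DD$. Hence $M$ is a smooth map into the space $\Herm$ of symmetric operators on $E$ commuting with $\DD$. If $\lambda$ is a $k_\alpha$-fold level of $H_\alpha$, then
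\[
\Herm\cong\bigoplus_\alpha\{\text{Hermitian }k_\alpha\times k_\alpha\text{ matrices over }\DD_\alpha\}.
\]
The eigenvalues of the blocks of $M(h)$ are the levels near $\lambda$.

\section{Second variation}

Fix $A\in\Herm$, $A\ne0$, and put $\varphi(h)=\tr AM(h)$. We will show that if $d\varphi(h_0)=0$, then the Hessian of $\varphi$ at $h_0$ has infinite rank. All derivatives in this section are taken at $h_0$.

\subsection{Reduction to the boundary}\label{reduction}
Let $s$ be the arc length on the deformed arc, $r$ the distance into the cell and $\kappa$ the curvature. The metric is $dr^2+(1-\kappa r)^2ds^2$, and a prime denotes $\partial_s$. For $h\in C_c^\infty(0,1)$, the boundary corresponding to $h_0+th$ is
\[
r=\eta(t,s)=tg(s)+\tfrac12t^2g_2(s)+O(t^3).
\]
Here $g$ is $h$ times a smooth nowhere vanishing function, and $g_2$ is a combination of $g^2$ and $gg'$ with smooth coefficients. We use $g$ in place of $h$ as the variable. We call \emph{local} any quadratic expression in $g$ and its derivatives with smooth coefficients, and also its integral.

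A dot denotes $\partial_t$ at $t=0$, at a fixed point of the plane. By elliptic regularity, the functions below are smooth up to the arc. From (\ref{frame}) we get $(\Delta+\lambda)\dot u_i=-\sum_j\dot M_{ij}u_j$. If $\dot M=0$, we also get $(\Delta+\lambda)\ddot u_i=-\sum_j\ddot M_{ij}u_j$. Green's formula gives
\begin{equation}\label{green}
\dot M_{ij}=\int(\partial_r\dot u_i\cdot u_j-\dot u_i\cdot\partial_ru_j)\,ds,
\end{equation}
and, when $\dot M=0$, the same identity with two dots.

\emph{Dirichlet condition.} Put $v_i=\partial_ru_i|_{r=0}$. Differentiating $u_i(t,s,\eta)=0$ gives $\dot u_i=-gv_i$ and $\ddot u_i=-2g\,\partial_r\dot u_i+\text{local}$. Hence
\begin{equation}\label{firstD}
\dot M_{ij}=\int g\,v_i\cdot v_j\,ds .
\end{equation}
We set $b_ig=gv_i$ and $z_i(g)=\partial_r\dot u_i|_{r=0}$.

\emph{Neumann condition.} Put $v_i=u_i|_{r=0}$ and $B_vg=(gv')'+\lambda gv$. The condition reads $\partial_ru_i=(1-\kappa\eta)^{-2}\eta'\,\partial_su_i$ at $r=\eta$. At $r=0$ we have $\Delta=\partial_r^2-\kappa\partial_r+\partial_s^2$. One differentiation gives
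\[
\partial_r\dot u_i=-g\,\partial_r^2u_i+g'v_i'=B_{v_i}g ,
\]
and so
\begin{equation}\label{firstN}
\dot M_{ij}=\int g\,(\lambda v_i\cdot v_j-v_i'\cdot v_j')\,ds .
\end{equation}
If $\dot M=0$, a second differentiation gives
\[
\partial_r\ddot u_i=-2g\,\partial_r^2\dot u_i+2g'\dot u_i'+\text{local}=2B_{\dot u_i}g+\text{local},
\]
because $g\kappa\,\partial_r\dot u_i$ is local. Note that $\int(B_vg)\cdot\tilde v\,ds$ is symmetric in $v,\tilde v$. We set $b_ig=B_{v_i}g$ and $z_i(g)=\dot u_i|_{r=0}$.

In both cases (\ref{green}) now yields $\ddot M_{ij}=2\int z_i(g)\cdot b_jg\,ds+\text{local}$, provided $\dot M=0$. Therefore, on the kernel of $dM$, the Hessian of $\varphi$ agrees with a symmetric bilinear form
\begin{equation}\label{Q}
Q(g,\tilde g)=\sum_{i,j}A_{ij}\int\bigl(z_i(g)\cdot b_j\tilde g+z_i(\tilde g)\cdot b_jg\bigr)ds+\int\tilde g\,L_0g\,ds ,
\end{equation}
where $L_0$ is a symmetric differential operator. This kernel has finite codimension, so \emph{$d^2\varphi-Q$ has finite rank}.

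Since the frame is smooth in $h\in\Ban$, both $|\dot M|$ and $\|\dot u_i\|_{H^1}$ are $O(\|g\|_{C^1})$. Away from the support of $g$, the function $\dot u_i$ satisfies the homogeneous boundary condition. Elliptic estimates then give the following bound.

\smallskip
($*$) \emph{Let $g$ be supported in a fixed compact set. On compact sets disjoint from it, in the cell or on the open arc, each derivative of $\dot u_i$ is $O(\|g\|_{C^1})$.}
\smallskip

We have not used $d\varphi=0$ so far. Everything above also holds when several disjoint arcs are deformed at once.

\subsection{Non-local contribution}
From now on let $d\varphi=0$, and let $g$ be supported in a fixed short open interval $J$ of the arc. Take a small, smooth, simply connected domain $D$ in the cell which meets the boundary along an arc containing $\bar J$ in its interior. Then $\lambda$ is not a Dirichlet eigenvalue of $D$. Let $\Lambda$ be the Dirichlet-to-Neumann operator of $\Delta+\lambda$ in $D$. It is a symmetric classical pseudodifferential operator, and in arc length
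\begin{equation}\label{dn}
\Lambda=|D_s|+P,\qquad P\text{ of order $-1$ with principal symbol }-\frac{\lambda}{2|\xi|}.
\end{equation}
For this see \cite[Sec.~2]{lsa}. (For $\lambda=0$, a conformal map to the disc shows that $P$ is smoothing. In the Riccati equation for the symbol, $\lambda$ first enters through $2|\xi|p_{-1}+\lambda=0$.) Let $\Nn$ be a real symmetric parametrix of $\Lambda$. By (\ref{dn}),
\begin{equation}\label{nd}
\Nn=|D_s|^{-1}+P_1,\qquad P_1\text{ of order $-3$ with principal symbol }\frac{\lambda}{2|\xi|^3}.
\end{equation}

Put $T=\Lambda$ in the Dirichlet case and $T=-\Nn$ in the Neumann case. Consider $\dot u_i$ in $D$. Its prescribed boundary datum along the arc is $-b_ig$ in the first case and $b_ig$ in the second. By ($*$), the right-hand side of its equation and the data on the rest of $\partial D$ contribute only smooth terms. Hence
\[
z_i(g)=Tb_ig+r_i(g),\qquad\|r_i(g)\|_{C^k(J)}\le C_k\|g\|_{C^1}\quad\text{for all }k .
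\]
Apart from the terms with $r_i$, the form $Q$ is thus that of the real symmetric operator
\[
L=L_0+2L_1,\qquad L_1=\sum_{i,j}A_{ij}\,b_j^{\top}Tb_i .
\]
We claim that the symbol of $L_1$ has a nonzero homogeneous term of negative degree over $J$. The differential operator $L_0$ cannot cancel such a term.

Introduce the symmetric function
\[
F(s_1,s_2)=\sum_{i,j}A_{ij}\,v_i(s_1)\cdot v_j(s_2),
\]
and denote its partial derivatives by subscripts. We show in Sec.~\ref{ucp} that $F$ does not vanish to infinite order along the whole diagonal of $J\times J$. Hence $F=(s_2-s_1)^m\tilde F$, with $\tilde F$ smooth and $\tilde F(s,s)\not\equiv0$. By symmetry, $m$ is even.

For an operator $S$ with symbol $p(s,\xi)$, let $[F]S$ be the operator whose kernel is that of $S$ multiplied by $F$. Its symbol is
\[
\sum_{k\ge0}\frac1{k!}\,\partial_\xi^kp(s,\xi)\,(-i\partial_{s_2})^kF(s,s_2)\big|_{s_2=s}.
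\]
This has two consequences. If $p$ is $|\xi|$ or $\operatorname{sgn}\xi$, no terms of negative degree arise. If $p$ has principal part $|\xi|^{-1}$, the leading term is a nonzero multiple of $\tilde F(s,s)|\xi|^{-1-m}$.

In the Dirichlet case $L_1=[F]\Lambda$. By (\ref{dn}) its term of degree $-1-m$ is nonzero, as claimed.

In the Neumann case
\[
-L_1=[F_{12}](-\partial_s\Nn\partial_s)-\lambda[F_1]\,\partial_s\Nn+\lambda[F_2]\,\Nn\partial_s+\lambda^2[F]\,\Nn .
\]
By (\ref{nd}), $-\partial_s\Nn\partial_s$ is $|D_s|$ plus an operator with principal symbol $\lambda/(2|\xi|)$. Both $\partial_s\Nn$ and $\Nn\partial_s$ are $i\operatorname{sgn}D_s$ plus an operator of order $-2$. There are two possibilities.

i) Let $m\ge2$. Then $F_{12}$ vanishes to order exactly $m-2$, so the first summand has a nonzero term of degree $1-m<0$. The terms of negative degree in the other summands have degree at most $-1-m$.

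ii) Let $m=0$. The term of degree $-1$ is $(\frac\lambda2F_{12}+\lambda^2F)(s,s)\,|\xi|^{-1}$. By (\ref{firstN}), the condition $d\varphi=0$ means that $F_{12}=\lambda F$ on the diagonal. The term therefore equals $\frac32\lambda^2F(s,s)|\xi|^{-1}$, which is nonzero.

This proves the claim, so $L$ is not smoothing over $J$. As $L$ is real and symmetric, its highest nonzero symbol has the form $c(s)|\xi|^\mu$ with $c$ real. Given any $d$, choose nonzero real cut-offs $\chi_1,\dots,\chi_d$ with disjoint supports in an interval where $c\neq0$. Put $g^{(a)}=\chi_a\cos\tau s$. Integration by parts shows that the $r_i$ contribute $O(\tau^{-\infty})$ to $Q$ on these functions. Thus, as $\tau\to\infty$,
\begin{equation}\label{gram}
Q(g^{(a)},g^{(b)})=\tau^\mu\Bigl(\frac{\delta_{ab}}2\int c\chi_a^2\,ds+o(1)\Bigr).
\end{equation}
Hence $Q$ has rank at least $d$, for every $d$.

\subsection{Unique continuation}\label{ucp}
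It remains to exclude that $F$ vanishes to infinite order along the diagonal. Suppose that it does. For $s_2\in J$ consider the scalar function
\[
w(x)=\sum_{i,j}A_{ij}\,u_i(x)\cdot v_j(s_2).
\]
It solves $(\Delta+\lambda)w=0$. One of its Cauchy data on $J$ is zero, and the other is $F(\cdot,s_2)$. By the equation, all derivatives of $w$ vanish at the boundary point $s_2$.

Straighten the arc by a conformal map of $D$, which is smooth up to the boundary, and reflect $w$ oddly or evenly. We obtain a solution of $\Delta w+Vw=0$, with $V$ bounded, which has an interior zero of infinite order. By Carleman's theorem \cite{carleman} it vanishes near that point. By analyticity, $w\equiv0$ in the cell.

Now consider the function with values in $\End(W)$,
\[
\mathbf F(x,y)=\sum_{i,j}A_{ij}\,u_i(x)u_j(y)^{\top}.
\]
For fixed $x$, we have just shown that both Cauchy data of $y\mapsto\tr\mathbf F(x,y)$ vanish on $J$. So $\tr\mathbf F\equiv0$.

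By (\ref{bc}), each $u_i$ continues analytically across $\Gamma_k$ by $u_i(x^*)=\sigma_ku_i(x)$, where $x^*$ is the mirror image of $x$. Therefore $\tr(\sigma\mathbf F)\equiv0$ implies $\tr(\sigma\sigma_k\mathbf F)\equiv0$. By induction, $\tr(\sigma\mathbf F)\equiv0$ for all $\sigma\in G$.

On the other hand, $A$ commutes with $\DD$. Hence $\mathbf F(x,y)$ is invariant under conjugation by the orthogonal elements of $\DD$, and these span $\DD$. By the double commutant theorem, $\mathbf F(x,y)$ and its transpose are linear combinations of the matrices of $G$. It follows that $\tr(\mathbf F^\top\mathbf F)=0$, so $\mathbf F\equiv0$. The $u_i$ are linearly independent, so $A=0$, a contradiction. We have proved:

\begin{prop}\label{hess}
Let $A\in\Herm$ be nonzero. Then at $h_0$ the function $\tr AM(h)$ has either a nonzero differential or a Hessian of infinite rank.
\end{prop}

\section{Spectral correlations}

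\subsection{Level repulsion}
Fix $\lambda>0$ and $\omega^0\in\Theta$. By a \emph{box} we mean a subset of $\Theta$ obtained by restricting finitely many coordinates to relatively open intervals. If $\lambda$ is not an eigenvalue at $\omega^0$, there are a box $U\ni\omega^0$ and an interval around $\lambda$ which contains no levels for $\omega\in U$. Otherwise there are a box and an interval such that the levels in the interval are eigenvalues of $M(\omega)$, and conversely every eigenvalue of $M(\omega)$ is a level. We show that in the second case $M$ has a continuous density on a sufficiently small box.

Fix $d>3\dim\Herm$ and a unit vector $A\in\Herm$, and let $\varphi=\tr AM$. The $e_n$ span a dense subspace of $\Ban$, and a symmetric matrix of rank $k$ has an invertible principal $k\times k$ submatrix. So Proposition~\ref{hess} leaves two possibilities at $\omega^0$. Either some $\partial\varphi/\partial\omega_n$ is nonzero, or the Hessian of $\varphi$ in some finite set of at least $d$ coordinates is invertible.

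Both conditions persist under small changes of $(\omega,A)$. By compactness of the unit sphere we can shrink $U$ and find $c>0$ with the following property. For each unit $A$ there is a finite set of coordinates $\zeta$, taken from a finite list, such that one of these holds on $U$ when the other coordinates are fixed:
\begin{enumerate}
\item[(a)] $|\nabla_\zeta\varphi|\ge c$;
\item[(b)] there are at least $d$ coordinates, and $|\nabla_\zeta\varphi(\zeta)-\nabla_\zeta\varphi(\tilde\zeta)|\ge c|\zeta-\tilde\zeta|$.
\end{enumerate}
We may also assume that each derivative of $\varphi$ in $\zeta$ is bounded, uniformly in $\omega\in U$ and $A$.

Let $\psi$ be a smooth function of finitely many coordinates, supported in $U$. In $\mathbb E[\psi e^{i\tau\varphi}]$ we integrate first over $\zeta$. The amplitude is smooth and compactly supported. Split the integral by a smooth cut-off in $\tau^{1/3}\nabla_\zeta\varphi$. For large $\tau$, the region $|\nabla_\zeta\varphi|\le2\tau^{-1/3}$ is empty in case (a) and has volume $O(\tau^{-d/3})$ in case (b). In the region $|\nabla_\zeta\varphi|\ge\tau^{-1/3}$, each integration by parts along $\nabla_\zeta\varphi$ gains a factor $\tau^{-1}\tau^{2/3}$. Therefore
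\[
\bigl|\mathbb E\,[\psi\,e^{i\tau\tr AM}]\bigr|\le C\tau^{-d/3},\qquad\tau\ge1,
\]
uniformly in unit $A$. So the image of the measure $\psi\,d\mathbb P$ under $M$ has an integrable Fourier transform on $\Herm$. It therefore has a continuous, compactly supported density $\varrho$.

By the Weyl integration formula for Hermitian matrices over $\R$, $\mathbb C$ and $\mathbb H$ \cite[Sec.~4.1]{agz}, the unordered eigenvalues $x^\alpha_i$ of the blocks of $M$ have the joint density
\begin{equation}\label{weyl}
\mathrm{const}\cdot\bar\varrho(x)\prod_\alpha\prod_{i<j\le k_\alpha}|x_i^\alpha-x_j^\alpha|^{\beta_\alpha}.
\end{equation}
Here $\bar\varrho(x)$ is the average of $\varrho$ over the matrices with these eigenvalues, and is again continuous with compact support. If we keep $n$ of the eigenvalues and integrate out the others, we obtain their own Vandermonde factors times a continuous function.

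Finally, cover $\Theta$ by finitely many of the boxes $U$, sum over a partition of unity made of functions $\psi$, and intersect the corresponding intervals. This gives our first main result.

\begin{theorem}\label{repulsion}
Consider any gluing and any random cell as in Sec.~\ref{ensemble}. Every $\lambda>0$ lies in an open interval $I$ such that each $R_{\alpha_1\dots\alpha_n}$ has on $I^n$ a density of the form (\ref{main}), with $C_{\alpha_1\dots\alpha_n}$ continuous. Consequently:

i) Almost surely all positive levels are simple, and no two subspectra share one. Each of them is an eigenvalue of $-\Delta_\Omega$ of multiplicity exactly $\nu_\alpha\beta_\alpha$.

ii) Let $0<a<b$. The expected number of pairs of levels of $H_\alpha$ at distance less than $s$, with the lower one in $[a,b]$, is
\[
\frac{s^{\beta_\alpha+1}}{\beta_\alpha+1}\Bigl(\int_a^bC_{\alpha\alpha}(x,x)\,dx+o(1)\Bigr),\qquad s\to0 .
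\]

iii) The probability that $[\lambda,\lambda+s]$ contains at least $n$ levels of $H_\alpha$ is $O\bigl(s^{\,n+\beta_\alpha n(n-1)/2}\bigr)$.
\end{theorem}

Statements i)--iii) follow by integrating (\ref{main}). For i) we use that the two-point measures give no mass to the diagonal.

\subsection{Sharpness of the exponents}
The function $C_{\alpha\alpha}(x,x)$ can vanish, for example at energies which no pair of levels reaches. We now show that it is positive in suitable cases, for every $G$ and $\alpha$. Take $W=W_\alpha$.

Suppose that at $\omega=0$ the level $\lambda$ is exactly double and $dM$ maps onto $\Herm$. Then $M$ is a local diffeomorphism in some $\dim\Herm$ of the coordinates $\omega_n$. This holds uniformly when the others lie in a small box around zero, which has positive probability. So the law of $M$ dominates a positive multiple of Lebesgue measure near $\lambda\cdot1$, and (\ref{weyl}) gives $C_{\alpha\alpha}(\lambda,\lambda)>0$. It suffices to construct such a \emph{transversal crossing}.

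Divide a regular hexagon into six equilateral triangles. In the interior of the outer side of one triangle place disjoint closed segments $\bar\Gamma_1,\dots,\bar\Gamma_l,\Sigma$. The reflections in its two inner sides generate the group $S_3$, which we use to copy these segments to the other triangles. Attach $\sigma_k$ to all six copies of $\Gamma_k$. This changes neither $G$ nor its action on $\R^N$. For $h\in\Ban$, let $\hat h$ be the symmetric deformation of all six copies of $\Sigma$.

For the cell $\hat h$, restriction to the triangles identifies $H_\alpha$ with the operator on one triangle associated with the representation
\[
W_\alpha\otimes\R[S_3]=W_\alpha\otimes(1\oplus\operatorname{sgn}\oplus V\oplus V),\qquad\dim V=2,
\]
of $G\times S_3$. The three different summands are irreducible and inequivalent, with commutant $\DD_\alpha$. Apply Theorem~\ref{repulsion}\,i) to the triangle. For some $h$, a positive level of $W_\alpha\otimes V$ is simple and is not a level of the other two summands. It is then an exactly double level of $H_\alpha$, and this remains true on an open set of $h$.

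Let $Z(h)\subset\Herm$ be the range of $dM$ at $\hat h$, restricted to deformations of the single arc $\Sigma$. Choose a smooth $h_1$ in this open set at which $\dim Z$ is maximal, and suppose that $Z(h_1)\neq\Herm$. The dimension is constant near $h_1$. So there is a smooth function $A(h)\in\Herm\setminus\{0\}$ with
\[
\tr\bigl(A(h)\,dM(\hat h)[\tilde g]\bigr)=0
\]
for all deformations $\tilde g$ of $\Sigma$. Put $\varphi=\tr A(h_1)M$ and differentiate this identity at $h_1$ in a direction $g$. We get
\[
d^2\varphi(\hat g,\tilde g)=-\tr\bigl(dA[g]\,dM[\tilde g]\bigr),
\]
which is a form of finite rank in $(g,\tilde g)$. By Sec.~\ref{reduction}, the form
\[
Q(\hat g,\tilde g)=Q(g,\tilde g)+Q(\hat g-g,\tilde g)
\]
has finite rank as well.

Evaluate it on the functions $g^{(a)}$. The arguments of the last term live on different arcs, so by (\ref{Q}) and ($*$) this term is $O(\tau^{-\infty})$. The first term on the right obeys (\ref{gram}), because $d\varphi$ vanishes on deformations of $\Sigma$. The rank is therefore infinite, a contradiction. So $\hat h_1$ is a transversal crossing, and we take it as the undeformed cell.

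\begin{prop}\label{sharp}
For every gluing and every component $\alpha$, there is a cell with $6l$ sides, glued by six copies of each $\sigma_k$, with the following property. For some $\lambda>0$ and all its random deformations as in Sec.~\ref{ensemble}, $C_{\alpha\alpha}(\lambda,\lambda)>0$. In particular, the exponent $\beta_\alpha$ in (\ref{main}) cannot be increased.
\end{prop}

\section{Possible spectral structures}

We turn to the question which $\beta_\alpha,\nu_\alpha,w_\alpha$ occur. They depend only on the gluing. The commutant of $G$ in $\End(\R^N)$ is the direct sum of the algebras of $\nu_\alpha\times\nu_\alpha$ matrices over $\DD_\alpha$. Its irreducible modules have real dimensions $\nu_\alpha\beta_\alpha$.

\subsection{Obstructions}\label{obstructions}
The symmetric matrix $\sum_k(\sigma_k+1)$ has non-negative entries, and it is irreducible because $\Omega$ is connected. By the Perron--Frobenius theorem its top eigenspace is one-dimensional. This eigenspace is a module over the commutant. Hence $\nu_\alpha=\beta_\alpha=1$ for some $\alpha$.

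If $l\le2$, then $G$ is dihedral or has order at most two, so all $\beta_\alpha=1$.

Next suppose that the \emph{gluing graph}, with a vertex for each cell and an edge for each joined pair of sides, is a tree. Let $T$ be an antisymmetric element of the commutant. Then $|T_{ij}|$ is constant on each $G$-orbit of pairs of cells. If $i,j$ are adjacent, some $\sigma_k$ exchanges them with positive signs, so $T_{ij}=T_{ji}=0$.

Every orbit of pairs $i\ne j$ contains an adjacent pair, by a pursuit argument of the kind used for shy couplings \cite{bbc}. Take a pair at minimal distance in the orbit, and suppose this distance is at least two. Apply the $\sigma_k$ which moves $i$ one step towards $j$. By minimality, $j$ moves one step away, and the distance is unchanged. Repeating this, $j$ follows an infinite path without backtracking, which is impossible in a finite tree. So $T=0$. The commutant is closed under transposition, so it consists of symmetric matrices. This forces all $\nu_\alpha=\beta_\alpha=1$.

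Finally, call a non-trivial permutation $\pi$ of the cells which commutes with all $\sigma_k$ a \emph{symmetry} of the gluing. By connectedness it has no fixed points, so $\tr\pi=0$. If there is a symmetry, there is one of prime order $p$. On a component with $\nu_\alpha=1$ it acts as an element $\gamma\in\DD_\alpha$ with $\gamma^p=1$. Replacing $\pi$ by a suitable non-trivial power, we have $|\operatorname{Re}\gamma|\ge1/2$. The trace of $\pi$ on $W_\alpha$ is $Nw_\alpha\operatorname{Re}\gamma$, and its trace on the complement has modulus at most $N(1-w_\alpha)$. Therefore
\begin{equation}\label{twothirds}
\nu_\alpha=1\ \text{ and }\ w_\alpha>2/3\quad\Longrightarrow\quad\text{the gluing has no symmetry.}
\end{equation}

\subsection{Billiards from permutation groups}\label{transfer}
Let $K=\{k_1,\dots,k_n\}$ be a transitive permutation group on a set $X$. We will build a gluing with three sides which reproduces the decomposition of $\R^X$.

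Choose distinct odd primes $p_1,\dots,p_n$. Let $Y$ consist of a point $*$ and disjoint cycles $Y_j=\mathbb Z/2p_j\mathbb Z$. Define three involutions of $Y$:
\begin{itemize}
\item $a$ exchanges $2i$ with $2i+1$ in each cycle, and fixes $*$;
\item $b$ exchanges $2i+1$ with $2i+2$ in each cycle, and fixes $*$;
\item $c$ exchanges $*$ with $0\in Y_1$, and $1\in Y_j$ with $0\in Y_{j+1}$ for $j<n$. It fixes all other points.
\end{itemize}
They generate a $2$-transitive group. Indeed, $a$ and $b$ fix $*$ and act transitively on each cycle. Some power $t_j$ of $ba$ equals $ba$ on $Y_j$ and is trivial elsewhere. Then $ct_{j+1}c$ fixes $*$ and sends $1\in Y_j$ to $2\in Y_{j+1}$.

Label the cells by $Y\times X$. Let $\sigma_1,\sigma_2,\sigma_3$ act as $a,b,c$ on $Y$ and trivially on $X$, with one exception in each cycle:
\[
\sigma_1(0,x)=(1,k_jx),\qquad\sigma_1(1,x)=(0,k_j^{-1}x),\qquad0,1\in Y_j .
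\]
Put $\sigma_k=1$ for $k>3$. Every element of $G$ maps fibres $\{y\}\times X$ to fibres, by elements of $K$. The element $(\sigma_2\sigma_1)^{p_j}$ fixes the fibre over $*$ pointwise, and acts as $k_j$ on the fibre over $0\in Y_j$.

Fix $y\neq*$. Consider the elements of $G$ which fix $y$ and fix the fibre over $*$ pointwise. They induce a subgroup of $K$ on the fibre over $y$. Conjugating $(\sigma_2\sigma_1)^{p_j}$ within the stabiliser of $*$, we see that this subgroup contains a conjugate of each $k_j$. A proper subgroup of a finite group misses some conjugacy class, so this subgroup is $K$. By $2$-transitivity, for any $y\ne y'$ we can act by any element of $K$ over $y$ while acting trivially over $y'$. In particular, $\Omega$ is connected.

Let $T$ commute with $G$, and let $T_{yy'}\in\End(\R^X)$ be its blocks. For $y\neq y'$ we get $kT_{yy'}=T_{yy'}=T_{yy'}k$ for all $k\in K$. So all entries of $T_{yy'}$ are equal. The diagonal blocks commute with $K$, and by transitivity they coincide.

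Write $\R^X=\R\oplus X_0$, where $X_0$ consists of the functions with zero sum. We conclude that $T$ preserves both summands of
\[
\R^N=\R^Y\oplus(\R^Y\otimes X_0),
\]
and acts on the second as $1\otimes T_0$ with $T_0\in\End_K(X_0)$. Conversely, each such $1\otimes T_0$ commutes with $G$. So every irreducible $X_1\subset X_0$ gives an irreducible $\R^Y\otimes X_1$, with the same type, multiplicity and share as $X_1$ has in $\R^X$. By $2$-transitivity, $\R^Y$ consists of two components of GOE type. Their total share is $1/|X|$, the share of the constants in $\R^X$.

So far all free sides are Neumann. The graph on $Y$ consists of even cycles joined by bridges, so the gluing graph is bipartite. Let $S$ be the diagonal matrix with entries $\pm1$ on its two classes. The same gluing with Dirichlet conditions on all free sides has the generators $-S\sigma_kS$. Its commutant is conjugate to the previous one by $S$, so it has the same $\beta_\alpha,\nu_\alpha,w_\alpha$.

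\subsection{Dominant components}
It remains to find suitable groups $K$.

\begin{example}\label{gue}
Let $p\equiv3\pmod4$ be prime, and let $K$ consist of the maps $x\mapsto a^2x+b$ of $X=\F_p$, with $a\ne0$. The non-trivial additive characters form two orbits, and each orbit spans an irreducible complex representation. Since $-1$ is not a square, complex conjugation exchanges the two. Thus $X_0$ is irreducible over $\R$, with commutant $\mathbb C$ and share $1-1/p$.
\end{example}

The pseudo-real case is harder. We start from a group of Heisenberg type, like the groups with a very large character studied in \cite{gagola}, and add shears to reduce the commutant to $\mathbb H$.

\begin{example}\label{gse}
Let $q$ be an odd power of $2$, so that the trace $\Tr:\F_q\to\F_2$ has $\Tr1=1$. For $v,b\in\F_q^2$ put $c(v,b)=v_1b_1+v_1b_2+v_2b_2$. Let $K$ be generated by the following permutations of $X=\F_q^2\times\F_q$:
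\begin{align*}
(b,z)&\mapsto(b+v,\ z+c(v,b)+z_0),&&v\in\F_q^2,\ z_0\in\F_q;\\
(b,z)&\mapsto(b,\ z+(w\cdot b)^2),&&w\in\F_q^2,\ \Tr w_1=\Tr w_2=0;\\
(b,z)&\mapsto(ab,\ a^2z),&&a\in\F_q^*.
\end{align*}
It is transitive. The first two families generate a subgroup $K_0$, which the scalings normalise. Decompose $\R^X$ under the translations of $z$ into the spaces
\[
E_t=\{\phi(b)(-1)^{\Tr tz}\},\qquad t\in\F_q .
\]
The group $K_0$ preserves each $E_t$, and the scalings permute those with $t\neq0$ simply transitively. So $X_1=\bigoplus_{t\ne0}E_t$ is induced from $E_1$, and restriction identifies $\End_K(X_1)$ with $\End_{K_0}(E_1)$.

The operators
\[
O_{v,w}\phi(b)=(-1)^{\Tr w\cdot b}\phi(b+v),\qquad v,w\in\F_q^2,
\]
form a basis of $\End(E_1)$. Two of them commute up to the sign $(-1)^{\Tr(v\cdot w'+v'\cdot w)}$. The generators of $K_0$ act as such operators up to sign. Hence the commutant is spanned by those $O_{v,w}$ which commute with every generator.

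Since $\Tr x^2=\Tr x$, the shears act as $O_{0,w'}$ with $\Tr w'_1=\Tr w_2'=0$. Commuting with them means $v\in\F_2^2$. Commuting with the first family means $\Tr(c(v',v)+v'\cdot w)=0$ for all $v'$, that is, $w\cdot b=c(b,v)$ for all $b$. The commutant therefore has the basis
\[
O_v\phi(b)=(-1)^{\Tr c(b,v)}\phi(b+v),\qquad v\in\F_2^2 .
\]
For $v\neq0$ we have $c(v,v)=v_1^2+v_1v_2+v_2^2=1$, so $O_v^2=(-1)^{\Tr c(v,v)}=-1$. These three orthogonal operators are thus antisymmetric, and the only symmetric elements of the commutant are scalars. It follows that $X_1$ is irreducible. Its commutant has dimension four, so it is $\mathbb H$.

The translations of $z$ act trivially on $E_0$, so $X_1$ occurs once in $\R^X$. Its share is $1-1/q$. The constituents of $E_0$ are spanned by orbits of real characters of $\F_q^2$, and have commutant $\R$.
\end{example}

Intermediate mixtures come from products. For a permutation group, let $w^{(1)},w^{(2)},w^{(4)}$ be the total shares of the three types in $\R^X$. Put
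\[
(x,y)=(w^{(1)}+w^{(4)},\ w^{(1)}-w^{(4)}).
\]
Then $y$ and $x$ are the averages, weighted by dimension, of the Frobenius--Schur indicator and of its square. Both multiply when we pass to $K_1\times K_2$ acting on the product of the two sets. So the closure of the set of attainable pairs is a multiplicative semigroup.

For a finite group $\Gamma$ and $m\ge3$, let $S_m\wr\Gamma$ act on $m|\Gamma|$ points. Its permutation representation is $\R[\Gamma]$ plus one absolutely irreducible representation, induced from the standard representation of $S_m$. The choices $\Gamma=\mathbb Z_3$ and $\Gamma=Q_8$ give the pairs $(1-\frac2{3m},1-\frac2{3m})$ and $(1,1-\frac1m)$. Their powers, as $m\to\infty$, approach all $(t,t)$ and $(1,t)$ with $0\le t\le1$. Example~\ref{gse} gives $(1,-1+2/q)$, which tends to $(1,-1)$. Products of these points fill the triangle $|y|\le x\le1$, which corresponds to all possible triples of shares.

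Sec.~\ref{transfer} turns each of these groups into a gluing. Together with Sec.~\ref{obstructions} and (\ref{twothirds}), this proves our second main result.

\begin{theorem}\label{structure}
i) Every cellular billiard has a component with $\beta_\alpha=\nu_\alpha=1$. Hence its spectrum never consists of GUE and GSE components only.

ii) If $l\le2$, or if the gluing graph is a tree, all components are of GOE type. For a tree, all $\nu_\alpha=1$.

iii) Let $l\ge3$, $\beta\in\{2,4\}$ and $\varepsilon>0$. There is a gluing without symmetry which has a component with
\[
\beta_\alpha=\beta,\qquad\nu_\alpha=1,\qquad w_\alpha>1-\varepsilon .
\]

iv) For each $l\ge3$, the triples of total GOE, GUE and GSE shares of cellular billiards are dense in the simplex of all non-negative triples with sum one.

In iii) and iv) the free sides may be taken all Neumann or all Dirichlet.
\end{theorem}

\begin{rem}
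Take $\beta=4$ in iii), and deform any cell with three sides at random. By Theorem~\ref{repulsion}, almost surely more than a fraction $1-\varepsilon$ of the eigenvalues of this scalar Laplacian lie in one series of exactly fourfold levels. Their pair correlation vanishes at least as $s^4$ at small distance $s$. For the cell of Proposition~\ref{sharp} it vanishes exactly as $s^4$ near some energy.
\end{rem}

\section{Conclusion}

For a cellular billiard with a randomly deformed cell, the correlation functions near coinciding energies carry the Vandermonde factors of the Gaussian ensembles predicted in \cite{gutkin}. The exponents are optimal, and the predicted degeneracies are almost surely exact. These statements need no semiclassical approximation and no assumption on the classical dynamics. A spectrum made of GUE or GSE components alone is impossible. Yet one such component, with the smallest possible degeneracy, can carry almost the whole spectrum.

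Our results do not prove the conjecture of \cite{bgs} for the subspectra. Theorem~\ref{repulsion} concerns small distances at a fixed energy, and gives no control of $I$ or $C$ as the energy grows. The full statistics on the scale of the mean spacing, and the independence of different subspectra on that scale, remain semiclassical predictions. We have also proved the positivity of $C_{\alpha\alpha}$ only in the presence of a transversal crossing. It is natural to ask whether every random cell has one at sufficiently high energy.

A second question concerns embeddings. The billiards of Theorem~\ref{structure}\,iii) are flat surfaces, as allowed in \cite{gutkin}, and we do not claim that they lie in the plane. We do not know whether a cellular billiard embedded in $\R^2$ can have a GSE component. By part ii), its gluing graph would have to contain a cycle.

\end{document}
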